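\documentclass[11pt,oneside]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Sharp decay rates for rough wave damping on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact polynomial decay rate for damped waves on the two-torus when the damping behaves like a power $\beta\ge0$ of the distance to the undamped set near glancing points of finite order. No smoothness is assumed. For the indicator function of a disk the rate is $t^{-5/7}$, which answers a question of Sun. More generally, if the damping has one derivative in a weak sense, the rate is determined by the orders of vanishing of its averages over closed geodesics. We show that this fails in every H\"older class $C^s$ with $s<1$.
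\end{abstract}
\maketitle

\section{Introduction}

Let $W\in L^\infty(\T^2)$ be nonnegative and not almost everywhere zero, where $\T^2=\R^2/\Z^2$. We study the equation
\[
(\p_t^2-\Delta+W\p_t)u=0,\qquad (u,\p_tu)|_{t=0}=(u_0,u_1)\in H^2\times H^1,
\]
and ask for which $\alpha>0$ all solutions satisfy
\begin{equation}\label{decay}
\int_{\T^2}|\nabla u|^2+|\p_tu|^2\,dz\lesssim t^{-2\alpha}\big(\|u_0\|_{H^2}^2+\|u_1\|_{H^1}^2\big).
\end{equation}
We begin with two model geometries. Given an open damping set $\omega$, put $d(z)=\dist(z,\T^2\setminus\omega)$, and call a line (that is, a geodesic) \emph{undamped} if it misses $\omega$.

\begin{theorem}\label{t:model}
Let $\overline\omega\subset(0,1)^2$ and $\beta\ge0$. Suppose that $W\simeq d^\beta$ in $\omega$ and $W=0$ elsewhere.
\begin{enumerate}
\item[(A)] If $\omega$ is the interior of a simple closed $C^2$ curve whose curvature is nonzero wherever it touches an undamped line, then \eqref{decay} holds if and only if
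\[
\alpha\le 1-\frac1{\beta+\frac12+3}.
\]
\item[(B)] If $\omega$ is the interior of a simple polygon with no edge on an undamped line, then \eqref{decay} holds if and only if
\[
\alpha\le 1-\frac1{\beta+1+3}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $W=\mathbf 1_\omega$ the sharp exponents are $5/7$ and $3/4$. In the remarks following \cite[Theorem 1.1]{Sun}, Sun left open the rate for small $\beta$ and for indicator functions of strictly convex sets. Part (A) settles this in his setting of positive curvature. The geometric conditions in (A) and (B) are generic \cite[Section 1.3]{DKP}.
\end{remark}

\subsection{Background}

Estimate \eqref{decay} always holds with $\alpha=1/2$ \cite{AL,BZ}. Deng \cite{Deng} recently improved the corresponding $O(t^{-1/2})$ to $o(t^{-1/2})$. For the indicator function of a strip the sharp exponent is $2/3$ \cite[Appendix B]{AL}, \cite{Stahn}, and for translation invariant damping growing like $d^\beta$ from the edges of a strip it is $1-\frac1{\beta+3}$ \cite{K19,DK}. Damping that vanishes to order $\beta$ on a single line gives $1+\frac2\beta$ \cite{LL}. Exponential decay for sums of indicator functions of polygons is characterized in \cite{BG}.

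Sun \cite{Sun} discovered that curvature of $\p\omega$ improves the rate. His normal form, which builds on work of Sj\"ostrand and Hitrik, replaces $W$ by its averages over closed geodesics. Kleinhenz \cite[Theorem 1.12]{K25} turned it into a general averaging theorem under the hypotheses
\begin{equation}\label{old}
W\in W^{9,\infty},\qquad |\nabla W|\lesssim W^{3/4},\qquad |\nabla^2W|\lesssim W^{1/2}.
\end{equation}
The work closest to ours is that of Datchev, Kleinhenz and Prouff \cite{DKP}. They introduced the order of a glancing point and proved decay rates in terms of it, assuming \eqref{old} and $\beta\ge9$. Matching lower bounds were known for particular dampings: on convex sets with $\beta\ge10$ \cite{Sun}, and on certain superellipses with $\beta\ge9$, by Achammer and Kleinhenz \cite{AK}, whose quasimode construction works for $\beta\ge4$.

We remove \eqref{old}, allow all $\beta\ge0$, and prove that the resulting rate is sharp for every damping in the class.

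\subsection{Definitions, notation and main results}

In this subsection $\omega$ is a nonempty open set, $W=0$ outside $\omega$, and $W$ is bounded below by a positive constant on each compact subset of $\omega$. An undamped line is closed. It is called \emph{glancing} if it meets $\p\omega$. The following is \cite[Definition 1.7]{DKP}, applied to each side of the line separately.

\begin{definition}\label{d:order}
Let $L$ be a glancing line, let $p\in L\cap\p\omega$, and choose a side of $L$. We say that $p$ has \emph{order} $\eta>0$ on this side if the following holds. There are affine coordinates $(X,Y)$ centered at $p$, in which $L$ is $\{X=0\}$ and the side is $\{X>0\}$, and constants $c_0>0$, $c_2>c_1>0$, such that near $p$
\begin{equation}\label{cusp}
\{Y>0,\ c_1Y^\eta<X<c_2Y^\eta\}\subset\omega\cap\{X>0\}\subset\{X\ge c_0|Y|^\eta\}.
\end{equation}
If in addition $W\simeq d^\beta$ in $\omega\cap\{X>0\}$ near $p$, for some $\beta\ge0$, then the \emph{exponent} of $p$ on this side is
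\[
\frac{\beta}{\min(\eta,1)}+\frac1\eta .
\]
\end{definition}

Our geometric hypothesis is:
\begin{enumerate}
\item[(G)] For each glancing line $L$, each $p\in L\cap\p\omega$ and each side of $L$, either $\omega$ avoids that side near $p$, or $p$ has an exponent on that side.
\end{enumerate}

\begin{definition}\label{d:band}
A \emph{band} is a connected component of the union of the undamped lines of one direction. It is \emph{thin} if it is a single line and \emph{wide} otherwise. Each of the two outer sides of a band $Z$ is given the least exponent of the points on that side. Calling these two numbers $b_-$ and $b_+$, we put $b(Z)=\max(b_-,b_+)$.
\end{definition}

Under (G) there are finitely many bands and these numbers are well defined; see Section \ref{s:geom}. If there is at least one band, set
\begin{equation}\label{astar}
\alpha_*=\begin{cases}
1-\dfrac1{b+3},\quad b=\min\limits_{Z\text{ wide}}b(Z),&\text{if some band is wide},\\[3mm]
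1+\dfrac2b,\quad b=\max\limits_Z b(Z),&\text{if all bands are thin}.
\end{cases}
\end{equation}

\begin{theorem}\label{t:geom}
Assume \textup{(G)}, and that some line is undamped. Then \eqref{decay} holds if and only if $\alpha\le\alpha_*$.
\end{theorem}

Theorem \ref{t:model} is a special case. There a wide band exists, and the glancing points all have order $2$ in (A) and order $1$ in (B).

\begin{remark}
Theorem \ref{t:geom} contains \cite[Theorems 1.10 and 1.13]{DKP} and supplies their converses. It also drops their requirement that the exponents agree along parallel glancing lines. When the two sides of a band differ, the side where the damping vanishes faster determines the rate.
\end{remark}

\subsection{Results for general damping}

A rational direction $v\in\mathbb S^1$ has a period $T=T_v$. Define the average
\[
A_vW(x)=\frac1T\int_0^TW(xv^\perp+yv)\,dy,
\]
a function on the circle of lines with direction $v$. One would like the decay rate of every bounded damping to be determined by the size of these averages. We show that this is true with one derivative and false with less.

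For a bounded Borel function $G\ge0$, let $G_r^+(z)$ and $G_r^-(z)$ be its supremum and infimum over the open disk of radius $r$ about $z$. Write $G\in\mathcal O$ if, for every $s<1$,
\[
\int_{\T^2}(G_r^+-G_r^-)\,dz\le C_sr^s,\qquad 0<r<1 .
\]
Conditions of this type go back to Keller \cite{Keller}. The class $\mathcal O$ is closed under sums and products. It contains the nonnegative functions lying in $C^s$ for all $s<1$, and the indicator functions of sets bounded by finitely many rectifiable curves.

\begin{definition}\label{d:adm}
$W$ is \emph{admissible} if for each rational $v$ there are $W_0,W_1\in\mathcal O$, possibly depending on $v$, with $W_0\le W\le W_1$ and $A_vW_1\lesssim A_vW_0$ almost everywhere. In particular, every $W\in\mathcal O$ is admissible.
\end{definition}

\begin{definition}\label{d:type}
$W$ has \emph{finite type} if for each rational $v$ there are finitely many disjoint closed intervals $Z$, possibly points, such that almost everywhere:
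\begin{enumerate}
\item $A_vW=0$ on each $Z$;
\item $A_vW\simeq\dist(x,Z)^{b_\pm}$ just to the right and left of $Z$, for some $b_\pm\ge0$;
\item $A_vW\gtrsim1$ outside any neighborhood of the union of the $Z$.
\end{enumerate}
We again call each $Z$ a band, thin if it is a point and wide otherwise. We put $b(Z)=\max(b_-,b_+)$, and require $b(Z)>0$ for thin bands.
\end{definition}

\begin{theorem}\label{t:avg}
Let $W$ be admissible and of finite type, with at least one band, and define $b$ and $\alpha_*$ by \eqref{astar}. Then \eqref{decay} holds for $\alpha<\alpha_*$ and fails for $\alpha>\alpha_*$. If $b>0$, it also holds for $\alpha=\alpha_*$.
\end{theorem}

\begin{theorem}\label{t:counter}
Let $\beta>0$ and $0<s<\frac\beta{\beta+2}$. There is a damping $W\in C^s(\T^2)$ of finite type with a single band, which is wide and has $b_-=b_+=\beta$, such that \eqref{decay} fails for $\alpha=1-\frac1{\beta+3}$.
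\end{theorem}

Letting $\beta\to\infty$ shows that admissibility in Theorem \ref{t:avg} cannot be replaced by $W\in C^s$ for any fixed $s<1$. Our last result has no hypothesis on the averages.

\begin{theorem}\label{t:univ}
If $W$ is admissible, then \eqref{decay} holds for every $\alpha<2/3$.
\end{theorem}

The strip shows that $2/3$ cannot be increased. For a class of regular translation invariant dampings this exponent was obtained in \cite{K22}. We do not decide the endpoint $\alpha=2/3$ in Theorem \ref{t:univ}, or in Theorem \ref{t:avg} when $b=0$. Nor do we decide whether Theorem \ref{t:univ} holds for all bounded dampings.

The proof separates a solution of the stationary equation, near a trapped direction, into one Fourier mode along that direction and a remainder. The mode sees exactly the averaged damping. The remainder has transverse frequency at least $\lambda^{1/2}$, where $\lambda$ is the total frequency. We control it by its flux across the trapped lines, together with an $L^6$ bound. The flux and energy identities are multiplier arguments in the spirit of \cite{BH,DK}. We also use the function that generates the normal form in \cite{Sun}, but only in one integration by parts, which is why one derivative suffices.

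\section{Reduction to averaging}\label{s:red}

Let $W$ be admissible. Since $\int(W_0)_r^-\to\int W_0>0$ as $r\to0$, we have $W\gtrsim1$ on an open disk $B$. Put
\[
H=-\Delta-\lambda^2,\qquad P=H+i\lambda W,\qquad R(\lambda)=\|P^{-1}\|_{L^2\to L^2}.
\]
The operator $P$ is invertible for $\lambda>0$. By the Borichev--Tomilov theorem \cite{BT}, in the form of \cite[Proposition 2.4]{AL}, estimate \eqref{decay} is equivalent to
\begin{equation}\label{BT}
R(\lambda)\lesssim\lambda^{\frac1\alpha-1}\qquad\text{as }\lambda\to\infty .
\end{equation}

Throughout, $\lambda$ is large and $\e\in(0,1/4)$ is a parameter that will be chosen small. Constants in $\lesssim$ may depend on $W$ and $\e$. We write $a\la a'$ for $a\lesssim\lambda^{C_0\e}a'$, with $C_0$ an absolute constant. Unlabeled norms are $L^2$ norms.

For $u\in H^2$ set
\[
f=Pu,\qquad N^2=\|f\|\|u\|+\lambda^{-1}\|f\|^2+\lambda^{-2}\|u\|^2 .
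\]
The imaginary part of $\langle Pu,u\rangle$ gives the first of the following bounds, and the equation then gives the second:
\begin{equation}\label{basic}
\lambda\int W|u|^2\le\|f\|\|u\|\le N^2,\qquad \|Hu\|^2\lesssim\lambda N^2 .
\end{equation}
By Young's inequality, to prove $R(\lambda)\lesssim\lambda^\kappa$ with $|\kappa|\le1$ it suffices to show
\begin{equation}\label{goal}
\|u\|^2\lesssim\lambda^\kappa N^2+\lambda^{2\kappa}\|f\|^2 .
\end{equation}

Let $\mathcal V$ be the set of directions in which some line misses $B$. It is finite and consists of rational directions \cite[Lemma 1.4]{DKP}. For any other rational direction $A_vW\gtrsim1$, so all bands have directions in $\mathcal V$.

Given $v\in\mathcal V$, write $z=xv^\perp+yv$ and lift all functions to the finite cover $(\R/T\Z)^2$. This changes norms by constant factors, and a band lifts to finitely many intervals in $x$. Let $n_0$ be a point of $\frac{2\pi}T\Z$ nearest to $\lambda$, and define
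\[
U(x)=U_v(x)=\frac1T\int_0^Tu(x,y)e^{-in_0y}dy,\qquad Q=\lambda A_vW,\qquad \tQ=\lambda A_v\big[(W_0)^-_{\lambda^{\e-1}}\big].
\]
Take the $n_0$th Fourier coefficient of $Pu=f$, and apply Cauchy--Schwarz in $y$ to the term $Wu$. By \eqref{basic} we obtain
\begin{equation}\label{ode}
-U''-\mu U=F=f_0+Q^{1/2}g,\qquad \|f_0\|\lesssim\|f\|,\quad\|g\|\lesssim N,
\end{equation}
where $\mu=\lambda^2-n_0^2=O(\lambda)$. Admissibility gives a function $\nu\ge0$ with
\begin{equation}\label{nu}
Q\le C\tQ+\nu,\qquad\|\nu\|_{L^1}\la1 .
\end{equation}

The first proposition replaces the normal form. It says that the damping controls $U$, and that the rest of $u$ is small.

\begin{proposition}\label{p:avg}
There are functions $h_v$ such that
\begin{equation}\label{split}
\|u\|^2\lesssim\lambda^{-1}N^2+\sum_{v\in\mathcal V}\big(\|U_v\|^2+\|h_v\|^2\big),
\end{equation}
and, for each $v$, with $h=h_v$,
\begin{equation}\label{hbound}
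\lambda^{1/2}\sup_x\|h(x,\cdot)\|^2+\iint Q|h|^2\la N^2,\qquad\int\tQ|U|^2\la N^2 .
\end{equation}
Moreover, for every interval $I$,
\begin{equation}\label{noloss}
\int_I\tQ|U|^2\lesssim\big(1+\lambda^{C_0\e}\Theta(I)^{1/3}\big)N^2,\qquad
\Theta(I):=\lambda\big(1+\lambda^{1/2}|I|\big)\Big(\int_IA_vW\Big)^2 .
\end{equation}
\end{proposition}

The point of \eqref{noloss} is that nothing is lost where the damping is weak. This is what allows us to reach $\alpha=\alpha_*$. The second proposition concerns the ordinary differential equation \eqref{ode}.

\begin{proposition}\label{p:1d}
We have
\begin{equation}\label{1duniv}
\|U\|^2\la\lambda^{1/2}N^2+\|f\|^2 .
\end{equation}
Suppose also that $W$ has finite type, and that $\e$ and $\tau_0>0$ are small. Then the integral of $|U|^2$ over the points at distance more than $\tau_0$ from all bands is $\la\lambda^{-1}N^2$. Let $Z$ be a band and put $\ell=\lambda^{-1/(b(Z)+2)}$. If $b(Z)>0$, then
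\begin{equation}\label{1dband}
\int_{\dist(x,Z)\le\tau_0}|U|^2\lesssim
\begin{cases}\ell^{-1}N^2+\|f\|^2,&Z\text{ wide},\\ \ell^2N^2+\ell^4\|f\|^2,&Z\text{ thin},\end{cases}
\end{equation}
and when $\mu\ge0$,
\begin{equation}\label{1dedge}
\max_{\p Z}|U|^2\lesssim\ell N^2+\ell^3\|f\|^2 .
\end{equation}
If $b(Z)=0$, then \eqref{1dedge} holds with $\la$ in place of $\lesssim$.
\end{proposition}

\begin{proposition}\label{p:geom}
Under \textup{(G)}, $W$ is admissible and has finite type, with the bands and exponents of Definition \ref{d:band}.
\end{proposition}

The exponents in Definition \ref{d:order} are positive. Hence Theorem \ref{t:geom} follows from Proposition \ref{p:geom} and Theorem \ref{t:avg}.

\begin{proof}[Proof of Theorem \ref{t:univ}]
By \eqref{split}, \eqref{hbound} and \eqref{1duniv}, estimate \eqref{goal} holds for every $\kappa\in(1/2,1]$ once $\e$ is small. Now use \eqref{BT}.
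\end{proof}

\begin{proof}[Proof of Theorem \ref{t:avg}]
1) \emph{Upper bounds.} If $b=0$, use Theorem \ref{t:univ}. If $b>0$, put $\kappa=1/\alpha_*-1$. Thus $\kappa=\frac1{b+2}$ if some band is wide, and $\kappa=-\frac2{b+2}$ otherwise. By Proposition \ref{p:1d}, each $\|U_v\|^2$ is bounded by the right side of \eqref{goal}.

It remains to bound $h=h_v$. If some band is wide, $\|h\|^2\la\lambda^{-1/2}N^2$ is enough. If all bands are thin, then $Q\gtrsim\lambda\tau^b$ at distance at least $\tau$ from the bands. Taking $\tau=\lambda^{-1/(2b+2)}$ in \eqref{hbound} gives
\[
\|h\|^2\la\big(\tau\lambda^{-1/2}+\lambda^{-1}\tau^{-b}\big)N^2=2\lambda^{-\frac{b+2}{2b+2}}N^2 .
\]
Since $(b+2)^2>4(b+1)$, this is $\lesssim\lambda^\kappa N^2$ for small $\e$. So \eqref{goal} holds.

2) \emph{Lower bound, wide case.} Let $Z=[0,a]$ be a wide band with $b(Z)=b$. Put $k=\pi/a$ and $\lambda^2=n_0^2+k^2$, with $n_0\to\infty$ in $\frac{2\pi}T\Z$. The band is an embedded cylinder in $\T^2$. Let $f=\sin(kx)e^{in_0y}$ on it and $f=0$ elsewhere, and let $u=P^{-1}f$. On $Z$ we have $-U''-k^2U=\sin kx$. Pairing with $\sin kx$ gives
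\[
a/2=-k\big(U(0)+U(a)\big).
\]
Since $R(\lambda)\lesssim\lambda$ by the previous proof, $N^2\lesssim R(\lambda)+1$. If $b>0$, then \eqref{1dedge} gives $1\lesssim\ell(R(\lambda)+1)$, so $R(\lambda)\gtrsim\lambda^{1/(b+2)}$. If $b=0$, it gives $\lambda^{1/2}\la R(\lambda)$ for every small $\e$. In both cases \eqref{BT} fails for $\alpha>\alpha_*$.

3) \emph{Lower bound, thin case.} Let $Z=\{0\}$ have $b(Z)=b$, say with $b_+=b$, and take $\lambda=n_0$. Let $f=\ell^{-1/2}\varphi(x/\ell)e^{in_0y}$ near this line, where $0\ne\varphi\in C_c^\infty((1,2))$. Then $\|f\|\simeq1$, $\|Hf\|\lesssim\ell^{-2}$ and $\lambda\int W|f|^2\lesssim\ell^{-2}$. With $u=P^{-1}f$, \eqref{basic} gives
\[
\|f\|^2=\langle u,Hf\rangle+i\lambda\langle Wu,f\rangle\lesssim\ell^{-2}R(\lambda)+\ell^{-1}R(\lambda)^{1/2}.
\]
Hence $R(\lambda)\gtrsim\ell^2=\lambda^{-2/(b+2)}$, and \eqref{BT} fails for $\alpha>\alpha_*$.
\end{proof}

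\section{Proof of the averaging estimate, Proposition \ref{p:avg}}

We use two known results. The first combines ellipticity and propagation of singularities \cite[Theorems E.33 and E.47]{DZ}. Suppose that $a\in C_c^\infty(\T^2\times\R^2)$, and that the line $z+\R\zeta$ meets $B$ whenever $(z,\zeta)\in\supp a$ and $|\zeta|=1$. Then
\begin{equation}\label{prop}
\|a(z,D/\lambda)u\|\lesssim\|u\|_{L^2(B)}+\lambda^{-1}\|Hu\|+\lambda^{-2}\|u\|\lesssim\lambda^{-1/2}N,
\end{equation}
where $D=-i\nabla$ and the last step is \eqref{basic}.

The second is Sogge's bound \cite{Sogge}: on a compact surface, $\mathbf 1_{[j,j+1)}(\sqrt{-\Delta})$ maps $L^2$ to $L^6$ with norm $O((1+j)^{1/6})$. Sum over $j$ using Cauchy--Schwarz and $\sum_j(1+j)^{1/3}(1+|j^2-\lambda^2|/\lambda)^{-2}\lesssim\lambda^{1/3}$. This gives, for $w\in H^2$,
\begin{equation}\label{sogge}
\|w\|_{L^6}\lesssim\lambda^{1/6}\big(\|w\|+\lambda^{-1}\|Hw\|\big).
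\end{equation}

For $v\in\mathcal V$ choose $\chi_v\in C_c^\infty(\{|\zeta-v|<1/2\})$ equal to $1$ near $v$, with disjoint supports. Put $u_v=\chi_v(D/\lambda)u$. By \eqref{prop}, and Plancherel's theorem for frequencies above $2\lambda$,
\begin{equation}\label{good}
\Big\|u-\sum_{v\in\mathcal V}u_v\Big\|^2\lesssim\lambda^{-1}N^2 .
\end{equation}
Fix $v$, and write $A=A_v$. Let $I_0$ be a short interval about the $x$ coordinate of the center of $B$. If $\supp\chi_v$ is small enough, \eqref{prop} applies to $\varphi(x)\chi_v(\zeta)$ with a cutoff $\varphi$ equal to $1$ on $I_0$. Thus
\begin{equation}\label{I0}
\iint_{x\in I_0}|u_v|^2\lesssim\lambda^{-1}N^2 .
\end{equation}

We will not commute Fourier multipliers with $W$. Instead we use the decay of their kernels. Suppose that $\|K\|_{L^1(\R^2)}\lesssim1$ and $\int_{|z|\ge r}|K|=O(\lambda^{-\infty})$. Then
\begin{equation}\label{local}
\lambda\iint(W_0)_r^-|K*u|^2\lesssim N^2,\qquad |K|*W\lesssim(W_1)_r^++\lambda^{-3}.
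\end{equation}
The second bound is immediate. The first follows from \eqref{basic}, because $|K*u|^2\lesssim|K|*|u|^2$ and $(W_0)_r^-(z)\le W_0(z')$ when $|z-z'|<r$.

\begin{lemma}\label{l:flux}
Let $\psi\in C_c^\infty$ be supported in $[1/2,2]$, let $(\lambda/T)^{1/2}\le\Xi\le\lambda$, and put $w=\psi(\pm D_x/\Xi)u_v$. Then
\begin{equation}\label{flux}
\Xi\sup_x\|w(x,\cdot)\|^2+\lambda\iint(W+AW)|w|^2\la N^2,
\end{equation}
and for every interval $I$,
\begin{equation}\label{L6}
\|w\|_{L^6(\{x\in I\})}^2\la\lambda^{-2/3}\big(1+\lambda^{1/2}|I|\big)^{1/3}N^2 .
\end{equation}
\end{lemma}

\begin{proof}
We take the sign $+$; the other case is symmetric. Put
\[
\Phi=\Xi\sup_x\|w(x,\cdot)\|^2,\qquad M(G)=\lambda\iint G|w|^2,\qquad r=\lambda^\e/\Xi .
\]
Bernstein's inequality gives $\sup_x\|\p_xw(x,\cdot)\|^2\lesssim\Xi\Phi$. We have $w=K*u$, with $|K(x,y)|\le C_m\Xi\lambda(1+\Xi|x|+\lambda|y|)^{-m}$ for all $m$. So \eqref{local} applies with this $r$.

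Let $G_0$ and $G_1$ be the convolutions of $(W_0)_{2r}^-$ and $(W_1)^+_{2r}$ with a standard mollifier supported in $\{|z|<r\}$. Then
\[
(W_0)^-_{3r}\le G_0\le(W_0)_r^-,\qquad(W_1)_r^+\le G_1\le(W_1)_{3r}^+,
\]
and $|\nabla G_i|\lesssim r^{-1}\big((W_i)^+_{3r}-(W_i)^-_{3r}\big)$. The definition of $\mathcal O$ with $s=1-\e$ now yields
\begin{equation}\label{Gi}
\|\nabla G_i\|_{L^1}\lesssim\lambda^\e,\qquad\|G_i-W_i\|_{L^1}\lesssim\lambda^{2\e}/\Xi .
\end{equation}
Finally, the current $j=(j_x,j_y)=\im(\bar w\nabla w)$ satisfies
\begin{equation}\label{div}
\p_xj_x+\p_yj_y=-\im(\bar wHw).
\end{equation}

1) \emph{The flux.} Let $\mathcal F(x)=\int_0^Tj_x\,dy$. By \eqref{div}, any two values of $\mathcal F$ differ by at most $\iint|w||Hw|$. We have $Hw=K*(f-i\lambda Wu)$ and
\[
|K|*(W|u|)\le(|K|*W)^{1/2}\big(|K|*(W|u|^2)\big)^{1/2}.
\]
So \eqref{basic} and \eqref{local} give $\iint|w||Hw|\lesssim N^2+NM(G_1)^{1/2}$.

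Both $w$ and $\Xi^{-1}\p_xw$ are convolutions of $u_v$ in $x$, with kernels that decay rapidly at scale $1/\Xi$. By \eqref{I0}, the mean of $|\mathcal F|$ over the middle half of $I_0$ is therefore $\lesssim\Xi\lambda^{-1}N^2\le N^2$. Hence $\sup|\mathcal F|\lesssim N^2+NM(G_1)^{1/2}$.

Given $x_0$, let $\theta(x)$ be the real Dirichlet kernel centered at $x_0$ with frequencies in $[-\Xi/4,\Xi/4]$, normalized in $L^2$. Then $\theta(x_0)^2\gtrsim\Xi$, and $\theta w$ has $x$ frequencies in $[\Xi/4,3\Xi]$. Bernstein's inequality and Plancherel's theorem give
\[
\Xi\|w(x_0,\cdot)\|^2\lesssim\|(\theta w)(x_0,\cdot)\|^2\lesssim\Xi\|\theta w\|^2
\lesssim\im\iint\overline{\theta w}\,\p_x(\theta w)=\int\theta^2\mathcal F\,dx .
\]
We conclude that
\begin{equation}\label{step1}
\Phi\lesssim N^2+NM(G_1)^{1/2}.
\end{equation}

2) \emph{Averaging.} Let $G$ be $G_0$ or $G_1$, and put $\phi(x,y)=\int_0^y(G-AG)\,dy'$. This function is periodic in $y$ and satisfies
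\[
|\phi|\lesssim AG,\qquad\int\sup_y|\p_x\phi|\,dx\lesssim\|\p_xG\|_{L^1}\lesssim\lambda^\e .
\]
Integrating by parts and using \eqref{div},
\begin{equation}\label{nf}
\iint(G-AG)j_y=-\iint(\p_x\phi)j_x+\iint\phi\,\im(\bar wHw).
\end{equation}
The first term on the right is $O(\lambda^\e\Phi)$. The second is $O(M(AG)^{1/2}N)$, since $\|Hw\|\lesssim\lambda^{1/2}N$.

On the left, $j_y=\lambda|w|^2+\re\big(\bar w(D_y-\lambda)w\big)$. The frequencies $(\xi,n)$ of $w$ have $n>0$, so $\lambda|n-\lambda|\le|\xi^2+n^2-\lambda^2|+\xi^2$. Thus
\[
\|(D_y-\lambda)w\|\lesssim\lambda^{-1}\big(\|Hw\|+\Xi^2\|w\|\big)\lesssim\lambda^{1/2}(N+\Phi^{1/2}).
\]
Inserting these bounds in \eqref{nf} gives
\[
|M(G)-M(AG)|\lesssim\lambda^\e\Phi+\big(M(G)+M(AG)\big)^{1/2}(N+\Phi^{1/2}).
\]
By Young's inequality,
\begin{equation}\label{step2}
M(G)+M(AG)\lesssim\min\{M(G),M(AG)\}+N^2+\lambda^\e\Phi .
\end{equation}

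3) \emph{Closing the estimates.} By \eqref{local}, $M(G_0)\lesssim N^2$. By admissibility and \eqref{Gi}, $AG_1\le C\,AG_0+\nu_1(x)$, where $\nu_1\ge0$ and $\|\nu_1\|_{L^1}\lesssim\lambda^{2\e}/\Xi$. Since $\Xi^2\gtrsim\lambda$,
\[
M(\nu_1)\le\lambda\|\nu_1\|_{L^1}\Phi/\Xi\lesssim\lambda^{2\e}\Phi .
\]
Applying \eqref{step2} first to $G_0$ and then to $G_1$ gives
\[
M(G_1)+M(AG_1)\lesssim N^2+\lambda^{2\e}\Phi .
\]
Now \eqref{step1} reads $\Phi\lesssim N^2+\lambda^\e N\Phi^{1/2}$, so $\Phi\lesssim\lambda^{2\e}N^2$. As $W\le G_1$, this proves \eqref{flux}.

4) \emph{The $L^6$ bound.} Let $\chi(x)$ be a cutoff adapted to an interval of length $\Xi/(4\lambda)$. Then $\|\chi w\|^2\lesssim\Phi/\lambda$, and
\[
\|H(\chi w)\|^2\lesssim\|Hw\|^2+\|\chi'\p_xw\|^2+\|\chi''w\|^2\lesssim\lambda N^2+\lambda\Phi+\lambda^3\Xi^{-4}\Phi\la\lambda N^2 .
\]
By \eqref{sogge}, $\|\chi w\|_{L^6}^2\la\lambda^{-2/3}N^2$. Cover $I$ by $O(1+\lambda^{1/2}|I|)$ such intervals and add the sixth powers to obtain \eqref{L6}.
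\end{proof}

\begin{proof}[Proof of Proposition \ref{p:avg}]
Choose $\psi_0$ supported in $[-1,1]$ and $\psi$ as in the lemma, with $\psi_0(\xi)+\sum_\pm\sum_{k\ge0}\psi(\pm2^{-k}\xi)=1$. Let $\Xi_k=2^k(\lambda/T)^{1/2}$. Let $\Pi$ be the projection onto the $y$ frequency $n_0$, so that $\Pi u=Ue^{in_0y}$. Then $u_v=Ue^{in_0y}+h+q$, where
\[
h=(1-\Pi)\sum_{\pm}\sum_{k\ge0}\psi(\pm D_x/\Xi_k)u_v,\qquad q=(1-\Pi)\psi_0(D_x/\Xi_0)u_v-\Pi(u-u_v).
\]
The frequencies of the first term of $q$ have $\xi^2\le\lambda/T$ and $|n^2-\lambda^2|\ge\pi\lambda/T$. Those of the second have $n=n_0$ and $|\xi|\gtrsim\lambda$. In both cases $|\xi^2+n^2-\lambda^2|\gtrsim\lambda$, so
\[
\|q\|^2\lesssim\lambda^{-2}\|Hu\|^2\lesssim\lambda^{-1}N^2 .
\]
Together with \eqref{good}, this proves \eqref{split}.

The sum defining $h$ has $O(\log\lambda)$ nonzero terms, and Lemma \ref{l:flux} applies to each. The projection $\Pi$ is a contraction on $L^2_y$ and on $L^6_y$, and $\iint W|\Pi w|^2\le\iint AW|w|^2$. So $h$ satisfies the first bound in \eqref{hbound}, the bound $\lambda\iint W|h|^2\la N^2$, and \eqref{L6}. Since $W$ is bounded, H\"older's inequality gives
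\[
\lambda\iint_{x\in I}W|h|^2\lesssim\lambda\Big(\int_IAW\Big)^{2/3}\|h\|^2_{L^6(\{x\in I\})}\la\Theta(I)^{1/3}N^2 .
\]
Finally, put $\widetilde W=(W_0)^-_{\lambda^{\e-1}}\le W$. Applying \eqref{local} to the kernel of $\chi_v(D/\lambda)$ gives $\lambda\iint\widetilde W|u_v|^2\lesssim N^2$. Therefore
\[
\int_I\tQ|U|^2=\frac\lambda T\iint_{x\in I}\widetilde W|u_v-h-q|^2\lesssim N^2+\lambda\iint_{x\in I}W|h|^2 .
\]
The two bounds on the last term give \eqref{noloss} and the second bound in \eqref{hbound}.
\end{proof}

\section{Proof of the 1d estimates, Proposition \ref{p:1d}}

\begin{proof}[Proof of \eqref{1duniv}]
Put $S=|U'|^2+\lambda|U|^2$. Since $\mu=O(\lambda)$, equation \eqref{ode} and the Sobolev inequality at scale $\lambda^{-1/2}$ give
\[
S(x)\lesssim\lambda^{1/2}\int_{|x'-x|<\lambda^{-1/2}}\big(\lambda|U|^2+\lambda^{-1}|F|^2\big)\,dx' .
\]
Let $Q_0=\lambda A_v[(W_0)^-_{2\lambda^{-1/2}}]$. Then $Q_0\lesssim\lambda$, and $Q_0(x)\le\tQ(x')$ when $|x'-x|<\lambda^{-1/2}$. By \eqref{hbound},
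\[
\int Q_0S\lesssim\lambda\int\tQ|U|^2+\|F\|^2\la\lambda N^2 .
\]
As $\int Q_0\gtrsim\lambda$, there is a point $x_1$ with $S(x_1)\la N^2$. Admissibility gives $Q\le CQ_0+\nu_0$ with $\|\nu_0\|_{L^1}\la\lambda^{1/2}$, and hence
\[
\int Q|U'|^2\la\lambda N^2+\lambda^{1/2}\|U'\|_{L^\infty}^2 .
\]

If $\mu\ge0$, integrate $(|U'|^2+\mu|U|^2)'=-2\re(F\bar U')$ starting from $x_1$. This gives
\[
\|U'\|_{L^\infty}^2\la N^2+\|f\|\|U'\|_{L^\infty}+N\big(\lambda^{1/2}N+\lambda^{1/4}\|U'\|_{L^\infty}\big),
\]
so $\|U'\|^2_{L^\infty}\la\lambda^{1/2}N^2+\|f\|^2$.

If $\mu<0$, pair \eqref{ode} with $U$. By \eqref{nu} and \eqref{hbound},
\[
\|U'\|^2\lesssim N^2+N\|Q^{1/2}U\|\la N^2+N\|U\|_{L^\infty}.
\]
In both cases the bound $\|U\|_{L^\infty}\lesssim|U(x_1)|+\|U'\|$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the remaining assertions]
Take $\tau_0$ so small that the $2\tau_0$-neighborhoods of the bands are disjoint and the power laws of Definition \ref{d:type} hold in them. Given a band $Z$, write $b=b(Z)$ and $\tau=\dist(x,Z)$. Put $\ell_\pm=\lambda^{-1/(b_\pm+2)}$, so that $\ell=\max\ell_\pm$. The symbol $\pm$ always refers to the side of $Z$ on which $x$ lies.

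1) \emph{A pointwise bound.} If $\ell_\pm\le\tau\le\tau_0$, put $\rho=(\lambda\tau^{b_\pm})^{-1/2}$, and note that $\rho\le\ell_\pm\le\tau$. If $x$ is at distance more than $\tau_0$ from all bands, put $\rho=\lambda^{-1/2}$. In both cases $Q\simeq\rho^{-2}$ on the interval $J_x$ of length $\rho$ centered at $x$.

By \eqref{nu}, the subset of $J_x$ where $\nu>Q/2$ has measure $\la\rho^2$. This is less than $\rho/10$ if $\e$ is small. On the rest of $J_x$ we have $\tQ\gtrsim\rho^{-2}$. Lemma \ref{l:ode}(1) and \eqref{ode} therefore give
\begin{equation}\label{point}
|U(x)|^2\lesssim\rho\int_{J_x}\big(\tQ|U|^2+|g|^2+\rho^2|f_0|^2\big).
\end{equation}
Integrating over the points far from all bands, and using \eqref{hbound}, gives the claimed bound $\la\lambda^{-1}N^2$.

2) \emph{The region $\ell_\pm\le\tau\le\tau_0$.} Put
\[
N_Z^2=N^2+\ell^2\|f\|^2,\qquad m=\tQ|U|^2+|g|^2+\ell^2|f_0|^2,
\]
so that $\int m\la N_Z^2$. Assume $b>0$. On a side with $b_\pm=b$, let $I=\{0<\tau<2\ell\lambda^\delta\}$. Since $\lambda\ell^{b+2}=1$,
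\[
\Theta(I)\lesssim\frac{\lambda^{\delta(2b+3)}}{\lambda^{1/2}\ell}=\lambda^{\delta(2b+3)-\frac b{2b+4}} .
\]
Fix $\delta>0$ so that this exponent is negative. For small $\e$, \eqref{noloss} gives $\int_Im\lesssim N_Z^2$.

If $x$ lies on such a side and $\tau\le\ell\lambda^\delta$, then $J_x\subset I$ and $\rho\le\ell$. At every other point of the region, $\rho\le\lambda^{-c}\ell$ for some $c>0$ independent of $\e$, and this gain absorbs the loss in $\int m\la N_Z^2$. Apply \eqref{point} to the two sets of points separately, using Fubini's theorem for the integral. We obtain
\begin{equation}\label{outer}
\sup_{\ell_\pm\le\tau\le\tau_0}|U|^2\lesssim\ell N_Z^2,\qquad\int_{\ell_\pm\le\tau\le\tau_0}|U|^2\lesssim\ell^2N_Z^2 .
\end{equation}
If $b=0$, the same bounds hold with $\la$, directly from \eqref{point}.

3) \emph{The band and the adjacent layers.} Let $\Lambda_\pm$ be the interval $\{0\le\tau\le2\ell_\pm\}$ on the side $\pm$. By \eqref{ode},
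\begin{equation}\label{source}
\int_{\Lambda_\pm}|F|\lesssim\ell_\pm^{-1/2}N_Z,\qquad\int_Z|F|\lesssim|Z|^{1/2}\|f\| .
\end{equation}

Suppose $\mu\ge0$. Apply Lemma \ref{l:ode}(2) with $J'=\Lambda_\pm$ and $J$ its outer half. By \eqref{outer} and \eqref{source}, $|U|\lesssim\ell^{1/2}N_Z$ on both layers. This proves \eqref{1dedge}, its version for $b=0$, and the thin case of \eqref{1dband}. If $Z$ is wide, choose a side with $\ell_\pm=\ell$, keep the same $J$, and take $J'=Z\cup\Lambda_\pm$. This gives
\[
\sup_Z|U|\lesssim\ell^{-1/2}N_Z+\|f\|,
\]
which proves the wide case.

Suppose $\mu<0$. Apply Lemma \ref{l:ode}(3) on $J=Z\cup\Lambda_-\cup\Lambda_+$. By \eqref{outer} and \eqref{source},
\[
\sup_J|U|\lesssim\ell^{1/2}N_Z+|Z|^{3/2}\|f\| .
\]
Since $|J|\lesssim\ell$ when $Z$ is thin, \eqref{1dband} follows in both cases.
\end{proof}

\section{Proof of Proposition \ref{p:geom}}\label{s:geom}

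The computation of the averages follows \cite[Section 4]{DKP}. Here we also need the comparison functions $W_0$ and $W_1$.

\begin{proof}
Fix a rational direction $v$ and a glancing line $L$ with this direction. By (G), the points of $L\cap\p\omega$ are isolated, so there are finitely many. Fix a side of $L$. If none of these points has an order on that side, then by compactness all nearby parallel lines on that side are undamped. Otherwise \eqref{cusp} shows that they all meet $\omega$.

Every boundary point of the closed set of undamped lines with direction $v$ is a glancing line. These boundary points are therefore isolated. So there are finitely many bands with direction $v$, and each outer side of a band carries a point with an exponent. Only finitely many directions have bands, because $\omega$ contains a disk.

Consider such a point $p$, and put $m=\max(1,1/\eta)$. Let $(X,Y)\in\omega$ be near $p$, with $X>0$. Neither $(0,Y)$ nor $(X,2(X/c_0)^{1/\eta})$ belongs to $\omega$, so $d\lesssim X^m$. Next fix $c_1<c_1'<c_2'<c_2$. If $Y>0$ and $c_1'Y^\eta<X<c_2'Y^\eta$, then a box of dimensions $cX\times cY$ centered at $(X,Y)$ lies in $\omega$. Hence $d\gtrsim X^m$ at such points. Near $p$, on the given side, we conclude that
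\begin{equation}\label{sandwich}
cX^{m\beta}\mathbf 1_{\{Y>0,\ c_1'Y^\eta<X<c_2'Y^\eta\}}\le W\le CX^{m\beta}\mathbf 1_{\{X\ge c_0|Y|^\eta\}} .
\end{equation}
The coordinate $X$ is a constant multiple of the distance $\tau$ to $L$. So both sides of \eqref{sandwich} have averages comparable to $\tau^{m\beta+1/\eta}$, and this power is the exponent of $p$.

We now define $W_0$ and $W_1$, with $\tau_0$ small.
\begin{itemize}
\item On the bands, let both be zero.
\item On the strip $0<\tau<\tau_0$ along an outer side, let them be the sums over $p$ of the left and right sides of \eqref{sandwich}. By compactness, the part of $\omega$ in this strip lies in the neighborhoods where \eqref{sandwich} holds, and these may be taken disjoint.
\item The remaining lines form a compact family, and each of them meets $\omega$. So finitely many closed rectangles in $\omega$ suffice to meet each of them in a segment of length bounded below. On these lines let $W_0$ be a small multiple of the indicator function of the union of the rectangles, and let $W_1=\|W\|_{L^\infty}$.
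\end{itemize}

Then $W_0\le W\le W_1$. Both functions lie in $\mathcal O$, because they are finite sums of products of piecewise monotone functions of $x$ and indicator functions of regions bounded by rectifiable curves. Their averages vanish on the bands, are comparable to $\tau^{b_\pm}$ on the strips, and are comparable to $1$ elsewhere. This proves admissibility and finite type.
\end{proof}

\section{Proof of Theorem \ref{t:counter}}

We concentrate part of the damping near the nodal lines of $\sin ny$, without changing its average in $y$. A standing wave then barely feels that part, and instead meets an abrupt wall behind it.

\begin{proof}
1) \emph{The damping.} Take $x\in[-1/2,1/2]$, and put $\tau=|x|-1/4$ and $V=\tau_+^\beta$. Let $\sigma>0$ be small. For large $n\in2\pi\Z$ set
\[
r=n^{-\frac{1-2\sigma}{\beta+2}},\qquad\ell=rn^{-\sigma}=(nr^\beta)^{-1/2},\qquad r'=rn^{-3\sigma},\qquad\delta=n^{-3\sigma/2}.
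\]
Let $\theta_n(\tau)$ vanish outside $[r',r]$, equal $1$ on $[2r',r-r']$, and be linear on the two remaining intervals. Let $\rho_n(y)\ge0$ have mean $1$ and be supported in $\{|\sin ny|\le\delta\}$, with $\rho_n\lesssim\delta^{-1}$ and $|\rho_n'|\lesssim n\delta^{-2}$.

The function $V\theta_n(\rho_n-1)$ is $O(r^\beta\delta^{-1})$, and its Lipschitz constant is $O(r^\beta n\delta^{-2})$. Its $C^s$ norm is therefore
\[
\lesssim r^\beta\delta^{-1}(n/\delta)^s=n^{s-\frac\beta{\beta+2}+O(\sigma)} .
\]
Fix $\sigma$ so that this tends to zero. Choose a sequence $n_j$ growing so fast that these norms are summable, and that the intervals $[r',2r]$ are disjoint and contained in $(0,1/8)$. Define
\[
W=V\Big(1+\sum_j\theta_{n_j}(\rho_{n_j}-1)\Big).
\]
Then $0\le W\in C^s$, and the average of $W$ in $y$ is $V$. Every nonvertical line crosses the strip $\tau\ge1/8$, where $W\gtrsim1$. So $W$ has finite type, and its only band is $|x|\le1/4$, with $b_\pm=\beta$.

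2) \emph{The resolvent.} For $n=n_j$, put $k=\frac\pi2(\frac14+r+\ell)^{-1}$ and $\lambda^2=n^2+k^2$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
\[
f=\cos(kx)\,\chi\Big(\frac{r+\ell-\tau}\ell\Big)\sin ny .
\]
Then $\|f\|\simeq1$. The function $Hf$ is $O(\ell^{-1})$ and is supported in $r\le\tau\le r+\ell$, where $\lambda W=\lambda V\simeq\ell^{-2}$. Hence
\[
\int_{\supp Hf}\frac{|Hf|^2}{\lambda W}\lesssim\ell .
\]
On $\supp f$ we have $\lambda V\lesssim\ell^{-2}$. Where $W>0$, we have $|f|\lesssim r$ for $\tau\le2r'$, $|f|\lesssim r\delta$ for $2r'\le\tau\le r-r'$, and $|f|\lesssim\ell$ for $\tau\ge r-r'$. Thus
\[
\lambda\int W|f|^2\lesssim\ell^{-2}\big(r'r^2+r^3\delta^2+\ell^3\big)=3\ell .
\]
With $u=P^{-1}f$, Cauchy--Schwarz and \eqref{basic} give
\[
\|f\|^2=\langle u,Hf\rangle+i\lambda\langle Wu,f\rangle\lesssim\ell^{1/2}\Big(\lambda\int W|u|^2\Big)^{1/2}\lesssim\big(\ell R(\lambda)\big)^{1/2}.
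\]
So $R(\lambda)\gtrsim\ell^{-1}\simeq\lambda^{(1+\sigma\beta)/(\beta+2)}$ along this sequence. This contradicts \eqref{BT} for $\alpha=1-\frac1{\beta+3}$.
\end{proof}

\appendix
\section{Appendix}

The constants in the following lemma do not depend on $\mu$ or on the intervals.

\begin{lemma}\label{l:ode}
Let $-U''-\mu U=F$ with $\mu\in\R$, and let $J$ be a compact interval.
\begin{enumerate}
\item If $x$ is the midpoint of $J$, and $S\subset J$ satisfies $|J\setminus S|\le|J|/10$, then
\[
|U(x)|^2\lesssim|J|^{-1}\int_S|U|^2+|J|^2\Big(\int_J|F|\Big)^2 .
\]
\item If $\mu\ge0$ and $J'\supset J$ is an interval, then
\[
\sup_{J'}|U|\lesssim\frac{|J'|}{|J|}\sup_J|U|+|J'|\int_{J'}|F| .
\]
\item If $\mu<0$, then
\[
\sup_J|U|\le\max_{\p J}|U|+\int_J\dist(x',\p J)|F(x')|\,dx' .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=\sqrt\mu$, and read $\sin(kt)/k$ as $t$ when $k=0$.

1) Take $x=0$. Duhamel's formula gives
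\[
U(t)+U(-t)=2U(0)\cos kt-\int_{-t}^t\frac{\sin k(t-|t'|)}kF(t')\,dt' .
\]
The kernel is bounded by $t\max(1,|\cos kt|)$. Also $|\cos kt|\ge1/2$ on at least half of $[0,|J|/2]$, and on all of it if $\mu\le0$. For those $t$,
\[
|U(0)|\le|U(t)|+|U(-t)|+|J|\int_J|F| .
\]
Square this and average over those $t$ for which also $\pm t\in S$. They form a set of measure at least $|J|/4-|J|/10$.

2) Let $0$ be an endpoint of $J$, and put $U_0(x)=U(0)\cos kx+U'(0)\sin(kx)/k$. Then $|U-U_0|\le|x|\int_{J'}|F|$ on $J'$. Moreover
\[
|U(0)|+|U'(0)|\min(|J|,1/k)\lesssim\sup_J|U_0|,\qquad
\sup_{J'}|U_0|\le|U(0)|+|U'(0)|\min(|J'|,1/k).
\]
Combining these three bounds proves the claim.

3) By the maximum principle, a homogeneous solution is bounded by its boundary values. For the same reason, the Dirichlet Green function of $-\p_x^2-\mu$ lies between $0$ and that of $-\p_x^2$, which is at most $\dist(x',\p J)$.
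\end{proof}

\begin{thebibliography}{DKP25}

\bibitem[AK26]{AK} B. Achammer and P. Kleinhenz. Optimal decay for waves damped by superellipses. arXiv:2606.06166, 2026.

\bibitem[AL14]{AL} N. Anantharaman and M. L\'eautaud. Sharp polynomial decay rates for the damped wave equation on the torus. With an appendix by S. Nonnenmacher. \emph{Anal. PDE}, 7(1):159--214, 2014.

\bibitem[BG20]{BG} N. Burq and P. G\'erard. Stabilization of wave equations on the torus with rough dampings. \emph{Pure Appl. Anal.}, 2(3):627--658, 2020.

\bibitem[BH07]{BH} N. Burq and M. Hitrik. Energy decay for damped wave equations on partially rectangular domains. \emph{Math. Res. Lett.}, 14(1):35--47, 2007.

\bibitem[BT10]{BT} A. Borichev and Y. Tomilov. Optimal polynomial decay of functions and operator semigroups. \emph{Math. Ann.}, 347(2):455--478, 2010.

\bibitem[BZ19]{BZ} N. Burq and M. Zworski. Rough controls for Schr\"odinger operators on 2-tori. \emph{Ann. H. Lebesgue}, 2:331--347, 2019.

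\bibitem[Den26]{Deng} Z. Deng. Endpoint exclusion for bounded damping on the standard flat two-torus. arXiv:2611.26631, 2026.

\bibitem[DK20]{DK} K. Datchev and P. Kleinhenz. Sharp polynomial decay rates for the damped wave equation with H\"older-like damping. \emph{Proc. Amer. Math. Soc.}, 148(8):3417--3425, 2020.

\bibitem[DKP25]{DKP} K. Datchev, P. Kleinhenz, and A. Prouff. Geometry of wave damping on the torus. arXiv:2509.05239, 2025.

\bibitem[DZ19]{DZ} S. Dyatlov and M. Zworski. \emph{Mathematical theory of scattering resonances}. Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem[Kel85]{Keller} G. Keller. Generalized bounded variation and applications to piecewise monotonic transformations. \emph{Z. Wahrsch. Verw. Gebiete}, 69:461--478, 1985.

\bibitem[Kle19a]{K19} P. Kleinhenz. Stabilization rates for the damped wave equation with H\"older-regular damping. \emph{Comm. Math. Phys.}, 369(3):1187--1205, 2019.

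\bibitem[Kle19b]{K22} P. Kleinhenz. Decay rates for the damped wave equation with finite regularity damping. arXiv:1910.06372, 2019.

\bibitem[Kle25]{K25} P. Kleinhenz. Sharp energy decay rates for the damped wave equation on the torus via non-polynomial derivative bound conditions. arXiv:2502.09745, 2025.

\bibitem[LL17]{LL} M. L\'eautaud and N. Lerner. Energy decay for a locally undamped wave equation. \emph{Ann. Fac. Sci. Toulouse Math. (6)}, 26(1):157--205, 2017.

\bibitem[Sog88]{Sogge} C. D. Sogge. Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds. \emph{J. Funct. Anal.}, 77(1):123--138, 1988.

\bibitem[Sta17]{Stahn} R. Stahn. Optimal decay rate for the wave equation on a square with constant damping on a strip. \emph{Z. Angew. Math. Phys.}, 68(2):36, 2017.

\bibitem[Sun23]{Sun} C. Sun. Sharp decay rate for the damped wave equation with convex-shaped damping. \emph{Int. Math. Res. Not.}, 2023(7):5905--5973, 2023.

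\end{thebibliography}

\end{document}
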